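\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\pclaim}[1]{\smallskip\noindent{\bf Proof of Claim #1:}}
\def\T{{\mathcal T}}
\def\R{{\mathcal R}}
\def\U{{\mathcal U}}
\def\M{{\mathcal M}}
\def\cl{{\rm cl}}

\begin{document}
\title{Packing and Covering Immersions in Eulerian Digraphs and Group-Labelled Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that for every digraph $H$ there is a function $f$ such that every 6-edge-connected Eulerian digraph has either $k$ edge-disjoint $H$-immersions or a set of at most $f(k)$ edges meeting all of them. The conclusion persists if we restrict the position of each branch vertex and require each edge of $H$ to be represented by a trail with a prescribed value in a finite group. This stronger form also holds in 4-edge-connected undirected graphs, where it unifies Liu's theorem on immersions with the theorem of Kawarabayashi and Kobayashi on odd cycles. The directed theorem fails for 4-edge-connected Eulerian digraphs. However high the connectivity, it also fails for non-Eulerian digraphs and for every infinite group.
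\end{abstract}

\section{Introduction}

All graphs and digraphs here are finite, and may have loops and parallel edges. Paths, cycles and trails in a digraph are directed, while edge-cuts, components and edge-connectivity refer to the underlying graph. A digraph is {\em Eulerian} if each vertex has equal indegree and outdegree. Half of the edges of any edge-cut of such a digraph go in each direction, so it is 6-edge-connected exactly when it is 3-arc-strong.

Given a family of subgraphs, one may try to pack many disjoint members, or to cover all members with few vertices. The family has the {\em Erd\H{o}s-P\'osa property} if the optimum of the second problem is bounded by a function of the optimum of the first. Erd\H{o}s and P\'osa \cite{ep} established this for cycles. Robertson and Seymour \cite{rs5} showed that the $H$-minors have the property precisely when $H$ is planar. In the {\em edge-variant}, which is our subject, we pack edge-disjoint members and cover with edges.

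The containment relation that suits the edge-variant is immersion. An {\em $H$-immersion} in $G$ places the vertices of $H$ at distinct {\em branch vertices} of $G$, and represents the edges of $H$ by edge-disjoint paths between the corresponding branch vertices. A loop is represented by a cycle, and in digraphs all directions are respected. Walls on surfaces show that $H$-immersions do not have the edge-variant in general. Liu \cite{liu} proved that an absolute amount of connectivity removes every obstruction: for every graph $H$, the edge-variant holds in 4-edge-connected graphs. Complete graphs $H$ were also treated by Kakimura and Kawarabayashi \cite{kak}. Kawarabayashi and Kobayashi \cite{kk} had found the same phenomenon for odd cycles. These results raise the question of how far the phenomenon extends. We show that it survives directions, roots and group constraints, even when all are imposed together.

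Much less has been known for digraphs. Reed, Robertson, Seymour and Thomas \cite{rrst} proved the Erd\H{o}s-P\'osa property for directed cycles, and Galby, Sharma and van der Steenhoven \cite{gss} recently obtained a polynomial bound in Eulerian digraphs. For strongly connected $H$, the butterfly minors and topological minors of $H$ have the property only if $H$ fits into a cylindrical grid \cite{akkw}. Raymond \cite{ray} treated immersions of strongly connected digraphs in tournaments. Closest to our work, Cavallaro, Kawarabayashi and Kreutzer \cite{ckk2} considered the case that $G$ and $H$ are both Eulerian with maximum degree four. There the edge-variant holds if and only if $H$ has a plane drawing in which in-edges and out-edges alternate around each vertex. Our first theorem makes no assumption on $H$ or on the degrees in $G$.

\begin{theorem}\label{main}
For every digraph $H$, there is a function $f$ with the following property. If $G$ is an Eulerian digraph with no edge-cut of order four, and $k$ is a positive integer, then either $G$ has $k$ edge-disjoint $H$-immersions, or some set of at most $f(k)$ edges meets all $H$-immersions in $G$. In particular, this holds for all 6-edge-connected Eulerian digraphs.
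\end{theorem}

We prove a more general statement. Let $\Gamma$ be a group, not necessarily abelian. A {\em $\Gamma$-labelling} $\gamma$ of a graph or digraph $G$ assigns mutually inverse elements of $\Gamma$ to the two ways of traversing each edge. The label $\gamma(W)$ of a walk $W$ is the product of the labels along it. A {\em pattern} for $G$ consists of
\begin{itemize}
\item a non-null digraph $H$ without isolated vertices,
\item a set $R_v\subseteq V(G)$ for each $v\in V(H)$, and
\item a set $\Omega_e\subseteq\Gamma$ for each $e\in E(H)$.
\end{itemize}
A {\em copy} of the pattern consists of distinct vertices $\pi(v)\in R_v$ for $v\in V(H)$, and pairwise edge-disjoint trails $\pi(e)$ of positive length for $e\in E(H)$. If $e$ goes from $u$ to $v$, then $\pi(e)$ must go from $\pi(u)$ to $\pi(v)$ and have its label in $\Omega_e$. When $G$ is undirected, the orientation of $H$ only tells us how to read the labels.

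A {\em host} is a graph or an Eulerian digraph. We call a host {\em admissible} if it is
\begin{enumerate}
\item[(a)] an Eulerian digraph with no edge-cut of order four,
\item[(b)] a graph with no edge-cut of order three, or
\item[(c)] obtained from an arbitrary Eulerian digraph by doubling every edge.
\end{enumerate}

\begin{theorem}\label{general}
For every finite group $\Gamma$ and all positive integers $h,k$, there is an integer $f$ with the following property. For every $\Gamma$-labelled admissible host $G$ and every pattern with at most $h$ edges, either $G$ has $k$ edge-disjoint copies of the pattern, or some set of at most $f$ edges meets all copies.
\end{theorem}

Case (b) with the trivial group and no roots gives Liu's theorem for 4-edge-connected graphs. Case (c) is the directed counterpart of his theorem on half-integral packing of half-integral immersions \cite[Theorem 1.2]{liu}, and it needs no connectivity. Taking $\Gamma$ to be cyclic gives the following.

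\begin{corollary}\label{cor}
Each of the following has the edge-variant of the Erd\H{o}s-P\'osa property.
\begin{enumerate}
\item In 6-edge-connected Eulerian digraphs, the immersions of a fixed digraph by trails whose lengths have prescribed residues modulo a fixed integer $m$.
\item In 6-edge-connected Eulerian digraphs, the cycles whose length is not divisible by a fixed integer $m$, and in particular the odd cycles.
\item In 4-edge-connected graphs, the immersions of a fixed graph by trails of prescribed parities, and in particular its totally odd immersions.
\end{enumerate}
\end{corollary}

Statement 3 for a single loop is the qualitative form of the theorem in \cite{kk}. Statement 2 contrasts with general digraphs, where odd cycles have the Erd\H{o}s-P\'osa property only half-integrally \cite{kkkx}. None of the hypotheses of the directed theorem can be omitted.

\begin{proposition}\label{sharp}
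Let $H$ be a strongly connected orientation of $K_{3,3}$, and let $c$ be a positive integer. The edge-variant of the Erd\H{o}s-P\'osa property fails for
\begin{enumerate}
\item $H$-immersions in 4-edge-connected Eulerian digraphs,
\item $H$-immersions in $c$-arc-strong digraphs, and
\item copies of $H$ whose trails all have label $1$, in $c$-arc-strong Eulerian digraphs labelled by any fixed infinite group.
\end{enumerate}
\end{proposition}

We remark that we obtain no good bound on $f$, and that our label constraints concern trails and not paths. We also leave open whether ordinary $H$-immersions have the half-integral property in all Eulerian digraphs.

\subsection{Overview of this paper}

Like the proof in \cite{liu}, ours finds an edge-tangle, finds a routing device inside it, and uses that device to rebuild overlapping copies as edge-disjoint ones. There are four ingredients.

\subsubsection{Ingredient 1: edge-tangles and grids}
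Eulerian digraphs of maximum degree four and large tree-width contain large grids of closed trails \cite{ckk2}. In Section \ref{sec:grid} we remove the degree bound and place the grid in a prescribed edge-tangle.

\subsubsection{Ingredient 2: 6-edge-connectivity and routers}
Our routing device is a family of edge-disjoint closed trails that pairwise meet. Such families are called routers in \cite{ckk1}. That paper and Johnson's thesis \cite{joh} contain structure theorems for maximum degree four, and it is noted in \cite{ckk2} that a vertex of degree six lets two paths cross. In Section \ref{sec:router} we prove that every large edge-tangle of an admissible host controls a large router.

\subsubsection{Ingredient 3: a structure theorem for labels}
In Section \ref{sec:labels} we show that, after deleting a few edges, the labels around a router lie in a subgroup all of whose elements can be realized at will. The main step is a linear packing and covering theorem for closed trails through a vertex of an arbitrary Eulerian digraph (Theorem \ref{trails}).

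\subsubsection{Ingredient 4: isolating the copies}
In Section \ref{sec:isolate} we enclose the first and last edges of the trails of many copies behind independent edge-cuts, and reroute everything else through the router. This uses neither a structure theorem for excluding $H$ nor an analysis of its degrees. Section \ref{sec:ep} finishes the proof by a greedy argument inside the fixed host. Hence we never have to preserve edge-connectivity under a reduction.

\subsection{Notations}
For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$. The {\em order} of $X$ is $d(X)=d_G(X)=|\delta(X)|$. We often use the identity
\begin{equation}\label{sub}
d(X)+d(Y)=d(X\cap Y)+d(X\cup Y)+2e(X-Y,Y-X),
\end{equation}
where $e(\cdot,\cdot)$ counts the edges between two sets. To {\em split off} edges $uv$ and $vw$ of a digraph is to replace them by an edge $uw$. A {\em digon} is a cycle of length two. We write $[n]=\{1,\dots,n\}$.

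A {\em cell} of a host is a subgraph formed by a closed trail, which we call a {\em tour} of the cell. A single vertex is a cell, and may occur several times in a family of edge-disjoint cells. A cell contains a trail from any of its vertices to any other. If it meets both $X$ and $V(G)-X$, then it has at least two edges in $\delta(X)$. A connected union of edge-disjoint cells is a cell.

\section{Edge-tangles and grids}\label{sec:grid}

An {\em edge-tangle of order $\theta$} in $G$ is a family $\T$ of vertex sets of order less than $\theta$ such that
\begin{enumerate}
\item[(E1)] if $d(X)<\theta$, then $X\in\T$ or $V(G)-X\in\T$, and
\item[(E2)] no three members of $\T$, distinct or not, have union $V(G)$.
\end{enumerate}
This is the notion of \cite{liu}, described by its small sides and without its third axiom. A set of order less than $\theta$ that is contained in the union of two members of $\T$ is itself a member.

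An {\em $r$-grid} is a family $(B_p:p\in[r]^2)$ of edge-disjoint cells such that $B_p$ and $B_q$ share a vertex whenever the positions $p,q$ are horizontally or vertically adjacent. The goal of this section is Lemma \ref{grid}, which finds a grid that follows a given edge-tangle. We start with a well-known form of Menger's theorem.

\begin{lemma}\label{menger}
Let $\alpha,\beta$ be distinct vertices of a digraph $D$ in which every other vertex has equal indegree and outdegree. Let $m$ be the least order of an edge-cut separating them. Then $D$ has $m$ edge-disjoint paths, each from $\alpha$ to $\beta$ or from $\beta$ to $\alpha$. If $D$ is Eulerian, then $m/2$ of them go in each direction.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the outdegree of $\alpha$ minus its indegree. At least $(m+\epsilon)/2$ edges leave each set containing $\alpha$ but not $\beta$, so there are that many edge-disjoint paths from $\alpha$ to $\beta$. After their edges are deleted, the outdegree of $\beta$ exceeds its indegree by $(m-\epsilon)/2$. This gives the remaining paths.
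\end{proof}

The next lemma shrinks a large part behind a small edge-cut. It uses the familiar device of cutting out the region between two linked cuts of the same type.

\begin{lemma}\label{shrink}
For every positive integer $b$, there is an integer $g_0(b)$ such that the following holds. Let $G$ be an Eulerian digraph, and let $A\subseteq V(G)$ satisfy $d(A)\le b$ and $|E(G[A])|>g_0(b)$. Then, by splitting off edges and deleting the edges of cycles, we can obtain a digraph $G'$ with fewer edges such that for every $X\subseteq V(G)$, some $X'$ satisfies $X'-A=X-A$ and $d_G(X')\le d_{G'}(X)$.
\end{lemma}

\begin{proof}
We may assume that $G[A]$ has no loop. Let $F$ consist of $G[A]$ and the edges of $\delta(A)$, with the outer end of each such edge replaced by a new vertex. Let $T$ be the set of new vertices. For $S\subseteq T$, an {\em $S$-cut} is a set $X\subseteq V(F)$ with $X\cap T=S$. Let $\mu(S)$ be the least order of an $S$-cut. It suffices to reduce $F$ by the allowed operations without changing $\mu$.

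Let $e$ be an edge of $G[A]$, and split it off with an edge leaving its head. We are done unless this decreases some $\mu(S)$. The orders of all $S$-cuts have the parity of $|S|$. The splitting changes the order of $X$ only if $e\in\delta(X)$, and then by at most two. So we may assume that every edge of $G[A]$ crosses a minimum $S$-cut for some $S$. Fix an $S$ that serves at least $g_0(b)/2^b$ edges, and put $m=\mu(S)\le b$.

By \eqref{sub}, the minimum $S$-cuts are closed under union and intersection. Let $X_1\subset\dots\subset X_n$ be a maximal chain of them. An edge that crosses a minimum $S$-cut $X$ also crosses some $X_i$. Indeed, otherwise both its ends lie in some $X_{i+1}-X_i$, and $(X\cup X_i)\cap X_{i+1}$ extends the chain. Hence there are at least $g_0(b)/(b2^b)$ distinct sets $\delta(X_i)$.

Apply Lemma \ref{menger} with $X_1$ and $V(F)-X_n$ contracted. We obtain edge-disjoint paths $P_1,\dots,P_m$, each with exactly one edge in each $\delta(X_i)$. Let $F_i$ consist of $F[X_i]$ and $\delta(X_i)$, where the outer end of the edge on $P_\ell$ is replaced by a new vertex $\ell$. The {\em type} of $i$ records, for each subset of $S\cup[m]$, the least order of a set in $F_i$ that meets $S\cup[m]$ in exactly that subset. These orders are at most $2b$, so the number of types is bounded in terms of $b$. If $g_0(b)$ is large, then some $i<j$ have the same type and $\delta(X_i)\ne\delta(X_j)$.

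Split off the part of each $P_\ell$ between $\delta(X_i)$ and $\delta(X_j)$ into a single edge. The remaining edges incident with $X_j-X_i$ have both ends in this set and decompose into cycles. Delete them. Up to isolated vertices, we have replaced $F_j$ by $F_i$, so $\mu$ is unchanged. The number of edges has decreased.
\end{proof}

We use the following theorem of Cavallaro, Kawarabayashi and Kreutzer; see also \cite{ckk1,joh}. In their terminology the digraph immerses a large swirl. The images of the 4-cycles of the swirl are our cells.

\begin{theorem}[\cite{ckk2}]\label{swirl}
For every $r\ge2$, there is $w$ such that every Eulerian digraph of maximum degree at most four and undirected tree-width at least $w$ has an $r$-grid in which every cell has an edge.
\end{theorem}

In the next lemma it is important that $g$ does not depend on $r$.

\begin{lemma}\label{grid}
For every positive integer $t$, there is $g$ such that for every $r\ge 2$, there is $\theta\ge t$ with the following property. If $\T$ is an edge-tangle of order $\theta$ in an Eulerian digraph $G$, then $G$ has an $r$-grid such that every member of $\T$ of order less than $t$ contains at most $g$ of its cells.
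\end{lemma}

\begin{proof}
Let $g=g_0(2t)+2t$, let $w$ be given by Theorem \ref{swirl}, and put $N=6w+6$ and $\theta=4N+t$. We may assume that $G$ has no loops.

Choose nonnegative integer weights $x(v)$ with $x(V(G))\le N$ such that $2x(A)\le d(A)$ for every $A\in\T$, and subject to this with $x(V(G))$ maximum. Suppose that $x(V(G))<N$. As orders are even, every vertex lies in some $A\in\T$ with $d(A)=2x(A)<2N$. By \eqref{sub}, the union of two such sets is another. Thus $V(G)\in\T$, which is impossible. So $x(V(G))=N$.

Attach $x(v)$ new vertices to each vertex $v$, each by a digon, and let $L$ be the set of new vertices. By (E1), every vertex set $X$ of the resulting digraph satisfies
\begin{equation}\label{wl}
d(X)\ge 2\min\{|X\cap L|,|L-X|\}.
\end{equation}

Next we replace, one at a time, each vertex of indegree $n\ge3$ by a gadget. Take a sequence of transpositions of $[n]$ such that every permutation is the product of a subsequence. Join the $n$ in-edges to the $n$ out-edges by $n$ long disjoint paths. If the $i$-th transposition is $(a\,b)$, identify the $i$-th vertices of paths $a$ and $b$. Every bijection from the in-edges to the out-edges is then realized by edge-disjoint paths.

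This preserves \eqref{wl}. To see this, suppose that $j$ of the $2n$ edges have their outer end in $X$. By taking complements we may assume that $j\le n$. Some bijection pairs no two of these $j$ edges. Hence $\delta(X)$ has at least $j$ edges incident with the gadget, and removing the whole gadget from $X$ does not increase $d(X)$.

We obtain an Eulerian digraph $G_1$ of maximum degree at most four. Among the digraphs that satisfy \eqref{wl} and arise from $G_1$ by splitting off edges and deleting the edges of cycles, let $G_2$ have the fewest edges. If its tree-width were less than $w$, then deleting the at most $4w$ edges incident with some bag would leave at most $N/2$ vertices of $L$ in each component. Some union of components would then contain between $N/3$ and $2N/3$ of them, contrary to \eqref{wl}.

So $G_2$ has an $r$-grid as in Theorem \ref{swirl}. A vertex shared by two of its cells has degree four and is not in $L$. Undo the splittings, delete $L$ and contract the gadgets. This gives an $r$-grid in $G$.

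Let $A\in\T$ have order less than $t$, and let $A_1\subseteq V(G_1)-L$ be the set of vertices arising from $A$. Then $d_{G_2}(A_1)\le d_G(A)+2x(A)<2t$. By Lemma \ref{shrink} and the choice of $G_2$, at most $g$ edges of $G_2$ are incident with $A_1$. Every cell contained in $A$ comes from a cell of $G_2$ that uses one of these edges.
\end{proof}

\section{Routers in admissible hosts}\label{sec:router}

A {\em router} is a family $\R$ of edge-disjoint cells, every two of which share a vertex. An edge-tangle $\T$ {\em controls} $\R$ if no member of $\T$ of order less than $|\R|$ contains a cell of $\R$. The main result of this section is the following.

\begin{theorem}\label{router}
For every $t\ge2$, there is $\theta\ge t$ such that every edge-tangle of order at least $\theta$ in an admissible host controls a router with $t$ cells.
\end{theorem}

The main case is (a), and we first sketch it. Trails can follow a grid in any direction, but we need places where two trails that travel the same way can meet and cross. If many cells touch distant cells, then these contacts provide such places. Otherwise most contacts are local. In that case the absence of edge-cuts of order four gives many vertices with three trails in and three trails out, and each of them provides such a place.

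\begin{lemma}\label{router a}
Theorem \ref{router} holds for Eulerian digraphs with no edge-cut of order four.
\end{lemma}

\begin{proof}
Let $g$ be given by Lemma \ref{grid} for $t$. Put
\[
m=t(t-1),\quad w=2t+1,\quad \rho=w+3,\quad \ell=2\rho+2t+g+1,\quad M=2\ell(3m)^2 .
\]
Choose $s$ so large that $r=(s+1)\ell$ satisfies $s^2-2Mr>4ms$. Let $\theta$ and the $r$-grid $(B_p)$ be given by Lemma \ref{grid}. The edges outside the grid form an Eulerian digraph. So, by enlarging cells, we may assume that the cells cover all edges of their component of $G$.

A {\em box} is a set of positions $[x,x']\times[y-\eta,y+\eta]$ with $x<x'$ and $\eta\ge1$, at distance at least $2t$ from the boundary of $[r]^2$. A {\em rightward switch} at a box consists of a vertex $u$ and four edge-disjoint trails. Two of them go to $u$, one from each of the two left corner cells. The other two go from $u$, one to each of the two right corner cells. Leftward, upward and downward switches are defined in the same way, and the next claim applies to them by symmetry.

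\claim{1} Suppose that $m$ boxes occupy the same rows $y-\eta,\dots,y+\eta$, with at least $2t+g$ columns between any two, and that they have pairwise edge-disjoint rightward switches. Call a position in the rows $y-\eta-2t,\dots,y+\eta+2t$ {\em free} if it is in none of the boxes or is a corner of one. If the switches use no edge of a cell at a free position, then $\T$ controls a router with $t$ cells.

\pclaim{1} Take a sequence of $m$ adjacent transpositions that reverses the order of $t$ objects twice. We draw $t$ disjoint lanes of free positions from left to right. If the $j$-th transposition is $(i\ \,i+1)$, then at the $j$-th box the lanes $i$ and $i+1$ stop at the left corners and resume at the right corners. The other lanes use the rows immediately above and below the box. Between consecutive boxes there are at least $t$ columns, so the lanes can be joined in order within the rows $y-\eta-t,\dots,y+\eta+t$. Finally, join the right ends of the lanes to their left ends by $t$ nested paths through the rows $y-\eta-2t,\dots,y-\eta-t-1$.

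Follow the lanes by trails through their cells, and let two trails exchange lanes at each switch. The product of the transpositions is the identity, so we get $t$ edge-disjoint closed trails. Every two of them are exchanged at some switch, and hence share its vertex $u$. Each of them meets more than $g+t$ cells of the grid on its return path. A member of $\T$ of order less than $t$ contains at most $g$ cells of the grid and meets fewer than $t$ others. So it contains none of our closed trails. $\Box$

\medskip
A position is {\em inner} if its distance from the boundary is at least $w$. It has a {\em vertical jump} if its cell meets a cell more than $w$ rows away, and a {\em horizontal jump} if its cell meets a cell more than $w$ columns away.

\claim{2} We may assume that at most $2Mr$ inner positions have a jump.

\pclaim{2} Otherwise, by symmetry, some row $y$ has $M/2$ inner positions whose cells meet the union $B$ of the cells above row $y+w$. Choose $(3m)^2$ of them pairwise at least $\ell$ apart, and for each a vertex that its cell shares with $B$. Note that $B$ is a cell, and fix a tour of it. By the Erd\H{o}s-Szekeres theorem, the tour visits $3m$ of the chosen vertices in the order of their columns or in the reverse order. By symmetry, assume the former. Divide them into $m$ consecutive triples.

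Let $u_1,u_2,u_3$ be a triple, chosen in the columns $x_1<x_2<x_3$. We construct a rightward switch at the box $[x_1,x_3]\times[y-1,y+1]$. Let $a$ and $b$ be vertices that $B_{(x_2,y)}$ shares with the cells directly above and below it. A tour of $B_{(x_2,y)}$ consists of a trail from $a$ to $b$ and a trail from $b$ to $a$, and one of them contains $u_2$.

Suppose that the first one does. Extend it along the top and bottom rows of the box, so that it starts in the top left corner cell and ends in the bottom right one. Now take the part of the tour of $B$ from $u_1$ through $u_2$ to $u_3$. Extend it through $B_{(x_1,y)}$ and $B_{(x_3,y)}$, so that it starts in the bottom left corner cell and ends in the top right one. These two trails meet at $u_2$ and form a switch. In the other case we exchange top and bottom. Since $B$ involves no free position, Claim 1 applies. $\Box$

\claim{3} Let $p\in\{\ell,2\ell,\dots,s\ell\}^2$ and $p'=p+(1,0)$. If neither has a jump, then the box $p+[-\rho,\rho]^2$ has a switch in one of the four directions that uses only edges of its non-corner cells.

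\pclaim{3} Let $D$ be the union of the non-corner cells of the box. For $i\in[4]$, let $z_i$ be a vertex shared by the $i$-th corner cell and its horizontal neighbour in the box. Obtain $D^+$ from $D$ by joining a new vertex $\zeta$ to each $z_i$ by a digon. Let $u$ be a common vertex of $B_p$ and $B_{p'}$.

Suppose that some $Y\subseteq V(D)$ with $u\in Y$ has order at most four in $D^+$. Call $B_q$ {\em deep} if $q\in p+[-w-1,w+1]^2$. From such a $q$, three paths of non-corner positions, disjoint apart from $q$, lead to the horizontal neighbours of three corners: go left and then up, right and then up, and down and then right. With their digons and without $B_q$, they give three edge-disjoint cells that meet $B_q$ and contain $\zeta$. So $Y$ contains no deep cell.

Consequently, each deep cell that meets $Y$ has at least two edges in $\delta_{D^+}(Y)$. Thus $B_p$ and $B_{p'}$ have exactly two each, and no other deep cell meets $Y$. As $p$ and $p'$ have no jump, only deep cells meet $B_p\cup B_{p'}$. Therefore $Y\cap V(B_p\cup B_{p'})$ has order exactly four in $G$, a contradiction.

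By Lemma \ref{menger}, there are $a,b\in[4]$ and six edge-disjoint trails in $D$: one from $z_i$ to $u$ for each $i\ne a$, and one from $u$ to $z_i$ for each $i\ne b$. We can arrange that $a\ne b$. Indeed, the unused edges of $D$ form an Eulerian digraph if $a=b$. Since $D$ is connected, the component of this digraph containing $z_a$ meets one of the six trails. We divert that trail through the component, so that $z_a$ replaces its end $z_i$.

Now choose a side of the box that contains corner $b$ but not corner $a$. There are trails to $u$ from both corners of this side, and from $u$ to both corners of the opposite side. $\Box$

\medskip
By Claims 2 and 3, more than $4ms$ of the $s^2$ boxes have such a switch. Hence $m$ of them lie in a common row and have the same horizontal direction, or lie in a common column and have the same vertical direction. Claim 1 completes the proof.
\end{proof}

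For graphs we use the following result of Liu, which builds on \cite{cdks}.

\begin{theorem}[\cite{liu}]\label{liu grid}
For every $t\ge2$, there is $\theta\ge t$ such that the following holds. Let $G$ be a graph with no edge-cut of order three. Let $\T$ be an edge-tangle of order $\theta$ such that, for each $A\in\T$, at least $\theta$ edges have an end outside $A$. Then either some vertex lies in no member of $\T$ of order less than $t$, or $G$ has an immersion of the ordinary $2t\times2t$ grid graph such that each member of $\T$ of order less than $t$ contains fewer than $t$ branch vertices.
\end{theorem}

To extract this form from \cite{liu}, apply Lemma 2.16 there, which gives the vertex or a wall immersion inducing a truncation of $\T$. As in the proof of Lemma 6.3 there, Lemma 6.2 gives a grid immersion whose branch vertices are diagonal vertices of the wall. These lie in distinct columns, so Lemma 2.12 there gives the last assertion.

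\begin{proof}[Proof of Theorem \ref{router}]
We may truncate $\T$ to any smaller order that is at least $t$. Case (a) is Lemma \ref{router a}.

Consider case (b). If some vertex lies in no member of $\T$ of order less than $t$, then $t$ copies of this vertex form the required router. This happens if, for some $A\in\T$, fewer than $\theta$ edges have an end outside $A$. Indeed, take such an $A$ maximal, and let $v\notin A$. Both $\{v\}$ and $A\cup\{v\}$ have order less than $\theta$. By maximality $\{v\}\notin\T$, so $V(G)-\{v\}\in\T$, and no member of $\T$ contains $v$.

Thus we may assume that Theorem \ref{liu grid} gives a grid immersion. For $i\in[t]$, take the image of the boundary of the square $[i,t+i]^2$. These cells are edge-disjoint and pairwise meet, and each has $4t$ branch vertices. So they form a router controlled by $\T$.

In case (c), let $G$ be the double of $G_0$. An edge-tangle of order $2\theta$ in $G$ is one of order $\theta$ in $G_0$. Apply Lemma \ref{grid} to $G_0$ with $r=g+t$. For $i\in[t]$, take the union of the first copy of row $i$ and the second copy of column $i$. These $t$ cells form a router. It is controlled by $\T$, since each of them contains more than $g$ cells of the grid.
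\end{proof}

\section{Labels around a router}\label{sec:labels}

In this section $\Gamma$ is a finite group and all hosts are $\Gamma$-labelled. The {\em group} of a connected subgraph $K$ at a vertex $v$ consists of the labels of the closed walks at $v$ in the underlying graph of $K$. Changing $v$ conjugates this group, so its order depends only on $K$.

A {\em shifting} chooses an element $\psi(v)$ for each vertex $v$, and replaces the label $\gamma$ of each edge from $u$ to $v$ by $\psi(u)\gamma\psi(v)^{-1}$. It does not affect whether two walks with the same ends have the same label. By making a spanning tree trivial, we can shift all labels of $K$ into its group at any chosen vertex.

\subsection{Closed trails through a vertex}

The undirected case of the next theorem follows from the work of Pap \cite{pap}. The directed case is the new one. For undirected Eulerian graphs and parity, an exact formula for a related decomposition problem is due to McCarty \cite{mcc}. We call a subgraph {\em bridgeless} if it is connected and has no cut-edge.

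\begin{theorem}\label{trails}
Let $a$ be a vertex of a host $G$, let $\Lambda$ be a subgroup of $\Gamma$, and let $m$ be a positive integer. Then either
\begin{enumerate}
\item there are $m$ edge-disjoint closed trails at $a$ with labels outside $\Lambda$, each visiting $a$ only at its ends, or
\item there is $Z\subseteq E(G)$ with $|Z|<4m$ such that every bridgeless subgraph of $G-Z$ containing $a$ has its group at $a$ contained in $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a closed trail at $a$ {\em good} if its label is outside $\Lambda$. Every good trail contains a good trail that visits $a$ only at its ends.

First let $G$ be a graph. Pap's theorem \cite{pap}, which extends \cite{cgggls}, implies the following. For a set $T$ of terminals in a labelled graph, either there are $m$ disjoint paths with distinct ends in $T$ and labels outside $\Lambda$, or at most $2m-2$ vertices meet all such paths. Apply this to the graph with a vertex at the midpoint of each edge of $G$, and a pendant terminal for each end of an edge at $a$. Two midpoints are joined once for each way of passing from one to the other through a vertex other than $a$, with the corresponding label. We get Statement 1, or a set $Z$ of at most $2m-2$ edges meeting all good trails.

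In the latter case, build a bridgeless subgraph of $G-Z$ from $a$ by adding ears. Each ear extends to a closed trail at $a$ by two edge-disjoint paths in the part already built. This trail is not good, so the group stays inside $\Lambda$.

Now let $G$ be an Eulerian digraph. A {\em potential} $\phi$ assigns right cosets of $\Lambda$ to the vertices of a set $U\ni a$, its {\em support}, with $\phi(a)=\Lambda$. An edge $e$ from $u$ to $v$ is {\em consistent} if $u,v\in U$ and $\phi(u)\gamma(e)=\phi(v)$. The head or tail of any other edge is a {\em loose end} if it lies in $U$. The {\em cost} of $\phi$ is the number of loose ends. There are as many loose heads as loose tails, so the cost is even. Let $\beta(G)$ be the least cost, and call a potential of this cost {\em optimal}.

If $\beta(G)<4m$, then the edges with a loose end under an optimal potential satisfy Statement 2. So it suffices to find at least $\beta(G)/4$ edge-disjoint good trails. We use induction on $|E(G)|$, and may assume that $\beta=\beta(G)>0$.

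For a potential $\phi$, let $K$ be the digraph on $U$ formed by the consistent edges, and let $b(Y)$ be the number of loose ends in $Y$. Removing a set $Y\subseteq U-\{a\}$ from the support increases the cost by $d_K(Y)-b(Y)$. A {\em linking} is a family of edge-disjoint trails in $K$, one from $a$ to each loose tail and one from each loose head to $a$.

Given a linking, prolong every edge that is not consistent by the trails at its loose ends, and regard the result as one edge with the label of the whole trail. This gives an Eulerian digraph $G_\phi$ on $(V(G)-U)\cup\{a\}$. Edge-disjoint good trails in $G_\phi$ yield such trails in $G$. A potential of $G_\phi$, extended by $\phi$, is a potential of $G$ of the same cost. So $\beta(G_\phi)\ge\beta(G)$.

\claim{1} We may assume that no optimal potential of $G$ has a consistent edge.

\pclaim{1} Let $\phi$ be optimal. Obtain an Eulerian digraph $K^+$ from $K$ by adding a vertex $z$, an edge from each loose tail to $z$, and an edge from $z$ to each loose head. For $Y\subseteq U-\{a\}$, the set $Y\cup\{z\}$ has order $\beta+d_K(Y)-b(Y)\ge\beta$ in $K^+$. So Lemma \ref{menger} gives a linking. If $K$ has an edge, then we apply induction to $G_\phi$. $\Box$

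\medskip
We may also assume that there is no good trail of length at most two, since deleting it decreases $\beta$ by at most four. Together with Claim 1, this shows that there is no loop at $a$. The potential with support $\{a\}$ then gives $\deg(a)\ge\beta$.

If all edges in the component of $a$ were incident with $a$, then this component would carry a potential of cost zero, because no digon is good. Hence there are a vertex $v\ne a$ and distinct edges $e$ entering $v$ and $f$ leaving $v$ that are not both incident with $a$. Obtain $G'$ by making a new vertex $v'$ the head of $e$ and the tail of $f$. Suppressing $v'$ does not decrease the least cost, since every potential extends to $v'$ at no extra cost. So we are done by induction unless $\beta(G')\le\beta-2$.

Let $\phi$ be an optimal potential of $G'$ with minimal support. From now on $U$, $K$ and $b$ refer to $\phi$.

\claim{2} We have $\beta(G')=\beta-2$, $v,v'\in U$ and $\phi(v)\ne\phi(v')$. Moreover, $e$ and $f$ are consistent.

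\pclaim{2} Let $\psi$ be the restriction of $\phi$ to $V(G)$. Suppose that $\psi$ is optimal for $G$. By Claim 1, only $e$ and $f$ can be consistent under $\phi$. Then $\phi$ costs at least $\deg(a)-1\ge\beta-1$, a contradiction. So $\psi$ costs at least $\beta+2$. Only the four ends of $e$ and $f$ can account for the difference between the two costs. Hence all four are loose under $\psi$ and none is loose under $\phi$, and the claim follows. $\Box$

\medskip
By minimality and parity, $d_K(Y)\ge b(Y)+2$ for every nonempty $Y\subseteq U-\{a\}$. In particular, $K$ is connected. Repeat the proof of Claim 1 with an extra digon between $z$ and $v$. We obtain a linking, a trail $P$ from $a$ to $v$, and a trail $Q$ from $v$ to $a$, all edge-disjoint and in $K$. The unused edges of $K$ form an Eulerian digraph, so we can insert them into these trails. Then some trail $T$ among them contains $v'$. Write $T=T_1T_2$, where $T_1$ ends at $v'$.

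Now identify $v'$ with $v$ again. If $T$ is $P$ or leads to a loose tail, then $T_1Q$ is good, because $\phi(v')\ne\phi(v)$. When $T\ne P$, we replace $T$ in the linking by $PT_2$. Otherwise $T$ is $Q$ or comes from a loose head, and $PT_2$ is good. When $T\ne Q$, we replace $T$ by $T_1Q$.

In each case the prolonged edges are edge-disjoint trails of $G$ that avoid the edges of our good trail. They form $G'_\phi$ with at most one label changed. This digraph has fewer edges than $G$, and its least cost is at least $\beta(G')-2=\beta-4$. Induction completes the proof.
\end{proof}

\subsection{Realizing labels}

The next two lemmas let us adjust the label of a trail inside a router.

\begin{lemma}\label{visit}
Let $C_0,C_1,\dots,C_{2n+1}$ be distinct members of a router, and let $x\in V(C_0)$ and $y\in V(C_{2n+1})$. Then their union has a trail from $x$ to $y$ that meets $n$ of the cells $C_1,\dots,C_{2n}$ without using their edges.
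\end{lemma}

\begin{proof}
Follow a tour of $C_0$ from $x$ until both $C_1$ and $C_2$ have been met. Leave the one met first unused, and continue in the other. Repeat this with $C_3,C_4$, and so on. At the end, go to a vertex of $C_{2n+1}$ and then to $y$.
\end{proof}

\begin{lemma}\label{absorb}
Let $\Lambda$ be a subgroup of $\Gamma$. Let $T$ be a trail, and let $C_1,\dots,C_{|\Gamma|}$ be cells that meet $T$, all of these being pairwise edge-disjoint. Suppose that all their edges have labels in $\Lambda$ and that each $C_i$ has group $\Lambda$. Then every element of $\Lambda$ is the label of a trail in their union with the same ends as $T$.
\end{lemma}

\begin{proof}
Let $v_i$ be a common vertex of $T$ and $C_i$, numbered in order along $T$. Let $\Sigma_i$ be the set of labels of closed trails at $v_i$ in $C_i$, including the trivial one. Let $\Lambda_i$ be the group generated by $\Sigma_i$.

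If a tour of $C_i$ from $v_i$ visits a vertex twice, then omitting the part in between leaves a closed trail. So the labels of the two initial segments lie in the same right coset of $\Lambda_i$. Thus we can assign cosets to the vertices of $C_i$ consistently with all its edges. It follows that the group of $C_i$ is contained in $\Lambda_i$, so $\Lambda_i=\Lambda$.

Inserting closed trails into $T$ realizes every label in $\lambda_0\Sigma_1\lambda_1\cdots\Sigma_{|\Gamma|}\lambda_{|\Gamma|}$, where the $\lambda_i$ are the labels of the segments of $T$. Since $\Sigma_i$ contains $1$ and generates $\Lambda$, we have $|S\Sigma_i|>|S|$ for every nonempty proper subset $S$ of $\Lambda$. So this product is $\Lambda$.
\end{proof}

We now prove the structure theorem for labels. Its shape, and the idea of enlarging a subgroup step by step, come from the theorem of Geelen and Gerards \cite{gg} on clique minors. Related results on labelled immersions in undirected graphs appear in \cite{bgmmw,mmw}.

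\begin{lemma}\label{balance}
For every function $F:\mathbb N\to\mathbb N$, there is $N=N(\Gamma,F)$ such that the following holds. Let $\R$ be a router with at least $N$ cells in a host $G$ with at most two cut-edges. Then there are an integer $z\le N$, a set $Z$ of at most $z$ edges, a subgroup $\Lambda$ and a router $\R'$ in $G-Z$ with at least $F(z)$ cells such that, after a shifting,
\begin{enumerate}
\item all labels in the component of $G-Z$ containing $\R'$ lie in $\Lambda$, and
\item every cell of $\R'$ has group $\Lambda$ and contains a cell of $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By downward induction on $n$, we find a number $N_n$ that works when the group of every cell of $\R$ has order at least $n$. For $n=|\Gamma|+1$ the statement is vacuous with $N_n=1$. For smaller $n$, put
\[
M=N_{n+1},\quad m=36M,\quad z=12m+2,\quad N'=F(z)+z+4m+2M,\quad N_n=MN'.
\]
By induction, we are done if we find $M$ edge-disjoint cells, each containing a cell of $\R$ and having a group of order greater than $n$.

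Take $M$ disjoint subfamilies of $\R$ of size $N'$. The union of each is a cell, so we may assume that one of them, $\R_1$, has a union whose group $\Lambda$ has order $n$. Shift all labels of this union into $\Lambda$. Then every cell of $\R_1$ has group $\Lambda$. Obtain $G^+$ by joining a new vertex $a$ to one vertex of each cell of $\R_1$, using one digon with trivial labels for each cell. Apply Theorem \ref{trails} to $G^+$ and $m$.

Suppose that we get a set $Z_1$ with $|Z_1|<4m$. Let $K$ be the maximal bridgeless subgraph of $G^+-Z_1$ containing $a$. The edges of $G^+-Z_1$ with exactly one end in $K$ are cut-edges of $G^+-Z_1$, and their far sides are disjoint. Each of them is a cut-edge of $G^+$ or has an end of an edge of $Z_1$ on its far side. So there are at most $8m+2$ of them. Adding them to $Z_1$ gives a set $Z_2$ of at most $z$ edges such that $K$ is a component of $G^+-Z_2$.

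At least $F(z)$ cells of $\R_1$, together with their digons, avoid $Z_2$ and so lie in $K$. Shift the labels of $K$ into $\Lambda$. The groups of these cells still have order $n$, so they equal $\Lambda$. The lemma then holds with $Z=Z_2\cap E(G)$.

We may therefore assume that $G$ has edge-disjoint trails $Q_1,\dots,Q_m$ with labels outside $\Lambda$, whose ends can be assigned to cells of $\R_1$ containing them, at most two to each cell. Choose such trails, and such an assignment, with minimum total length. Call a cell of $\R_1$ {\em spare} if no end is assigned to it.

No internal vertex of a trail $Q_i$ lies in a spare cell. Otherwise it would divide $Q_i$ into two shorter trails, and one of them could replace $Q_i$. A single edge of a spare cell has its label in $\Lambda$. Hence no $Q_i$ uses an edge of a spare cell.

Next we move the ends to spare cells. For each of the at most $2m$ other cells $C$ of $\R_1$, choose its own spare cell $C^*$ and a common vertex $y_C$ of $C$ and $C^*$. Obtain a host $G^-$ from $G$ by deleting the edges of all spare cells, and joining a new vertex $a$ to each $y_C$ by a digon with trivial labels. Let $K_i$ be the union of $Q_i$, the cells assigned to its ends, and their digons. Then $K_i$ is bridgeless, and its group at $a$ is not contained in $\Lambda$.

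Each edge lies in at most three of the $K_i$, so fewer than $12M$ edges cannot meet them all. By Theorem \ref{trails}, $G^-$ has $3M$ edge-disjoint closed trails at $a$ with labels outside $\Lambda$, each using exactly two edges at $a$. Each shares a digon with at most two others, so we can keep $M$ of them that pairwise share no digon.

Deleting $a$ from a kept trail leaves a trail $Q$ from some $y_C$ to some $y_D$. If $C=D$, take the cell $Q\cup C^*$. Otherwise, apply Lemma \ref{visit} with $n=1$ to $D^*$, two new spare cells, and $C^*$. This closes $Q$ to a closed trail that meets an unused spare cell, and we take the union of the two. In both cases we get a cell that contains a member of $\R_1$ and whose group properly contains $\Lambda$. These $M$ cells are edge-disjoint, as required.
\end{proof}

Every admissible host has at most two cut-edges. Indeed, an Eulerian digraph has none, and any three cut-edges of a graph form an edge-cut of order three.

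\section{Isolating the copies}\label{sec:isolate}

The main result of this section is Lemma \ref{isolate}, which separates all copies from a given edge-tangle when there is no large packing.

Given a router $\R$, call a vertex set $X$ {\em light} if it is disjoint from some cell of $\R$. Every cell that meets a light set $X$ also meets that cell, and so has an edge in $\delta(X)$. Thus a light set $X$ meets at most $d(X)$ cells.

The following linkage lemma plays the role of \cite[Lemma 4.3]{liu}, which comes from \cite{rs13}. See \cite{ckk1} for another way of routing through routers. We need a version that leaves whole cells unused.

\begin{lemma}\label{link}
Let $\R$ be a router with at least $(q+n+4)(q+1)$ cells in a host $G$. Let $A$ be a light set of order $q$ such that every light superset of $A$ has order at least $q$. Let $e_1,f_1,\dots,e_p,f_p$ be distinct edges of $\delta(A)$, where $e_i$ leaves $A$ and $f_i$ enters $A$ if $G$ is a digraph. Then for each $i\in[p]$, there are a trail $T_i$ from the outer end of $e_i$ to the outer end of $f_i$, and $n$ cells of $\R$ meeting $T_i$, such that all these trails and cells lie in $G-A$ and are pairwise edge-disjoint.
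\end{lemma}

\begin{proof}
For $\U\subseteq\R$, let $E(\U)$ be the set of edges of its cells. For $X\supseteq A$, define
\[
c_\U(X)=|\delta(X)-E(\U)|+|\{C\in\U: C\text{ meets }X\}|.
\]
This function is submodular. Start with the family $\U$ of cells disjoint from $A$.

Suppose that the minimum $\kappa$ of $c_\U$ is less than $q$. Let $X$ be the largest minimizer, and obtain $\U'$ by discarding the at most $\kappa$ cells that meet $X$. We claim that the minimum of $c_{\U'}$ exceeds $\kappa$. If $c_{\U'}(X')\le\kappa$, then $X'$ is light. So each discarded cell that meets $X'$ has an edge in $\delta(X')$, and $c_\U(X')\le c_{\U'}(X')$. Hence $X'\subseteq X$, and no cell of $\U'$ meets $X'$. But then $d(X')=c_{\U'}(X')<q$, a contradiction.

After at most $q$ such steps, $c_\U$ has minimum $q$ and $|\U|>(n+3)q$. By Menger's theorem, the underlying graph of $G-E(\U)$ has $q$ edge-disjoint paths from $A$ to vertices $y_1,\dots,y_q$ of distinct cells $C_1,\dots,C_q\in\U$. Each uses exactly one edge of $\delta(A)$. If $G$ is a graph, then we join the required pairs by Lemma \ref{visit}, with $2n$ new cells for each pair.

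Let $G$ be a digraph. In $G-E(\U)$, contract $A$ to a vertex $\alpha$, and join a new vertex $\beta$ to each $y_i$ by a digon. The result is Eulerian, and every edge-cut separating $\alpha$ from $\beta$ has order at least $q$. Lemma \ref{menger} gives $q$ edge-disjoint directed paths, one through each edge of $\delta(A)$. After deleting $\beta$, each $C_i$ is assigned at most one path that ends at $y_i$ and at most one that starts there.

For each $i$, take two new cells of $\U$ and a tour of $C_i$ from $y_i$. Prolong the path ending at $y_i$ along the tour to the new cell that is met first. Prolong the path starting at $y_i$ backwards by a disjoint final segment of the tour, which starts in the other new cell. Every edge of $\delta(A)$ is now joined, in the correct direction, to its own unused cell. We finish by Lemma \ref{visit} as before.
\end{proof}

\begin{lemma}\label{isolate}
For every finite group $\Gamma$ and all positive integers $h,k$, there is $\theta$ such that the following holds. Let $G$ be a $\Gamma$-labelled admissible host that does not have $k$ edge-disjoint copies of a given pattern with at most $h$ edges. Then for every edge-tangle $\T$ of order $\theta$, there are $A\in\T$ and $Z\subseteq E(G)$ with $|Z|<\theta$ such that $G-A-Z$ contains no copy.
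\end{lemma}

We first sketch the proof. We choose copies one after another, and enclose the first and last edges of their trails in a growing light set of minimum order. At each step we choose the copy that increases this order the most. The increments cannot grow, so $k$ consecutive ones are equal. Equality in \eqref{sub} then shows that the enclosed parts of these $k$ copies are disjoint and can be linked to the router simultaneously. This use of furthest minimum cuts is in the spirit of important separators \cite{marx}. It replaces the spider theorems of \cite{liu}.

\begin{proof}[Proof of Lemma \ref{isolate}]
Put $n=(4h+1)k$, $Q(z)=2z+4hn$ and $F(z)=(Q(z)+|\Gamma|+4)(Q(z)+1)$. Let $N$ be given by Lemma \ref{balance}, let $t=Q(N)+1$, and let $\theta$ be given by Theorem \ref{router}. So $\T$ controls a router $\R$ with $t$ cells. Lemma \ref{balance} gives $z$, a set $Z_0$, a subgroup $\Lambda$ and a router $\R'$. Perform the shifting, keeping the original notion of a copy. Write $Q=Q(z)<t$.

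Subdivide every edge by a {\em midpoint}, giving one half the label of the edge and the other half the label $1$. We work in the subdivided host, with lightness defined by $\R'$. For a copy $M$, let $P(M)$ be the set of midpoints of the first and last edges of its trails. So $|P(M)|\le2h$.

The union of two light sets of order at most $Q$ is light. Hence, by \eqref{sub}, a light set $S$ of order at most $Q$ has a unique largest light superset of minimum order. Denote it by $\cl(S)$.

Let $A_0=\cl(S_0)$, where $S_0$ is the set of midpoints of $Z_0$. For $1\le j\le n$, choose among the copies with no vertex in $A_{j-1}$ a copy $M_j$ that maximizes the order of
\[
A_j=\cl(A_{j-1}\cup P(M_j)).
\]
Put $\epsilon_j=d(A_j)-d(A_{j-1})$. Then $0\le\epsilon_j\le4h$. So all these sets have order at most $Q$, and the closures are defined.

Suppose that at some step no copy avoids $A_{j-1}$. Let $A=A_{j-1}\cap V(G)$, and let $Z$ be the set of edges of $G$ with a half in $\delta(A_{j-1})$. Then $d_G(A)\le|Z|<t$, and $G-A-Z$ contains no copy. Since $V(G)-A$ contains a cell of $\R$, we have $A\in\T$, and we are done. So assume that $M_1,\dots,M_n$ exist. We shall construct $k$ edge-disjoint copies.

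\claim{1} There are an index $i$ and sets $Y_j\supseteq P(M_j)$, for $i<j\le i+k$, with the following properties. They are disjoint from $A_i$ and from each other, and no edge joins two of them. The set $A=A_i\cup\bigcup_jY_j$ is light and has order at most $Q$, and no light superset of $A$ has smaller order.

\pclaim{1} For $i<j$, let $X=\cl(A_i\cup P(M_j))$. The copy $M_j$ was a candidate for $M_{i+1}$, so $d(X)\le d(A_i)+\epsilon_{i+1}$. On the other hand,
\[
d(X)+d(A_{j-1})\ge d(X\cap A_{j-1})+d(X\cup A_{j-1})\ge d(A_i)+d(A_j).
\]
Hence $\epsilon_j\le\epsilon_{i+1}$. By the choice of $n$, there is $i$ with $\epsilon_{i+1}=\dots=\epsilon_{i+k}$. Call this value $\epsilon$.

For this $i$ and for $i<j\le i+k$, equality holds throughout. So $d(X)=d(A_i)+\epsilon$, and no edge joins $X-A_{j-1}$ to $A_{j-1}-X$. By the maximality of closures, $X\cap A_{j-1}=A_i$ and $X\subseteq A_j$. Put $Y_j=X-A_i$. Then $Y_j\subseteq A_j-A_{j-1}$, and no edge joins $Y_j$ to an earlier $Y_{j'}$. It follows that $A\subseteq A_{i+k}$ and $d(A)=d(A_i)+k\epsilon=d(A_{i+k})$.

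Let $W\supseteq A$ be light with $d(W)\le Q$, and let $i<j\le i+k$. The set $(W\cup A_{j-1})\cap A_j$ contains $A_{j-1}\cup P(M_j)$, so its order is at least $d(A_j)$. By \eqref{sub}, $d(W\cup A_j)\le d(W\cup A_{j-1})$. Therefore $d(W)\ge d(W\cup A_{i+k})\ge d(A_{i+k})=d(A)$. $\Box$

\medskip
An {\em excursion} of $M_j$ is a part of one of its trails that leaves $Y_j$ by an edge $e$, follows a trail $S$ outside $Y_j$, and returns by an edge $f$. As $P(M_j)\subseteq Y_j$, every edge of $M_j$ with no end in $Y_j$ belongs to such a trail $S$. Since $M_j$ avoids $A_i$, Claim 1 shows that $e,f\in\delta(A)$. These edges are distinct over all excursions of the $k$ copies.

Apply Lemma \ref{link} to all the pairs $(e,f)$, asking for $|\Gamma|$ cells for each pair. For each excursion we get a trail $T$ with the same ends as $S$. The trails $S$ and $T$ avoid $A_0$, and $T$ meets $\R'$. So both lie in the subdivided component of $G-Z_0$ containing $\R'$, where all labels are in $\Lambda$. By Lemma \ref{absorb}, we can use the cells assigned to $T$ to make $\gamma(T)=\gamma(S)$.

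Replace every $S$ by its $T$. This changes neither the branch vertices of $M_j$ nor the labels of its trails, so the result is a copy. It consists of edges incident with $Y_j$ and of its own new trails outside $A$. Thus the $k$ new copies are edge-disjoint, a contradiction.
\end{proof}

\section{Erd\H{o}s-P\'osa property}\label{sec:ep}

We are ready to prove the main theorem. We repeatedly take a minimal set of small order that contains a surviving copy. Lemma \ref{isolate} shows that a bounded number of edges meet all surviving copies inside it.

\begin{proof}[Proof of Theorem \ref{general}]
Fix $\Gamma$ and $h$. By induction on $c\le h$, we find a bound $f_c(k)$ for the patterns in which $H$ has at most $c$ components. Let $f_0=0$. Let $\theta$ be given by Lemma \ref{isolate}, and put
\[
\sigma=2\theta+2^cf_{c-1}(k+2\theta),\qquad f_c(k)=5k\sigma .
\]
Assume that $G$ does not have $k$ edge-disjoint copies.

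\claim{1} For every set $X$ of order less than $2\theta$, there is a set $S(X)$ of at most $\sigma$ edges such that every copy in $G-S(X)$ lies inside $X$ or is disjoint from $X$.

\pclaim{1} Divide the components of $H$ into two non-null digraphs $H_1,H_2$. Consider the corresponding two patterns, with the branch vertices of $H_1$ further restricted to $X$ and those of $H_2$ to $V(G)-X$. Suppose that each has $k+2\theta$ edge-disjoint copies. Then $k$ copies of each avoid $\delta(X)$, and they combine into $k$ edge-disjoint copies of the whole pattern. So, by induction, at most $f_{c-1}(k+2\theta)$ edges meet all copies of one of the two patterns. Let $S(X)$ consist of $\delta(X)$ and these edges, over all choices of $(H_1,H_2)$. $\Box$

\claim{2} Suppose that $G-Z$ contains a copy. Let $X$ be a minimal set of order less than $2\theta$ such that $G[X]-Z$ contains a copy. Then at most $4\sigma$ edges meet all copies in $G[X]-Z$.

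\pclaim{2} Let $\M$ be the set of these copies, and suppose that the claim is false. Let $d(Y)<\theta$. Since
\[
d(X\cap Y)+d(X-Y)\le d(X)+2d(Y)<4\theta,
\]
the minimality of $X$ shows that $Y$ and $V(G)-Y$ do not both contain a member of $\M$. So the family $\T$ of sets of order less than $\theta$ that contain no member of $\M$ satisfies (E1).

Given $Y_1,Y_2,Y_3\in\T$, some member of $\M$ avoids $S(Y_1)\cup S(Y_2)\cup S(Y_3)$, and so is disjoint from $Y_1\cup Y_2\cup Y_3$. Thus $\T$ is an edge-tangle of order $\theta$. Lemma \ref{isolate} gives $A\in\T$ and a set $Z'$ with $|Z'|<\theta$ such that $G-A-Z'$ contains no copy. But some member of $\M$ avoids $S(A)\cup Z'$, and it lies in $G-A-Z'$. $\Box$

\medskip
Start with $Z=\emptyset$. While $G-Z$ contains a copy, choose $X$ as in Claim 2 and record a copy in $G[X]-Z$. Then add to $Z$ the set $S(X)$ and the edges given by Claim 2. Every copy that survives is disjoint from $X$. So the recorded copies are pairwise disjoint, and the process stops after fewer than $k$ rounds. At that point $Z$ meets all copies, and $|Z|\le5k\sigma$.
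\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Isolated vertices of $H$ may be ignored when $|V(G)|\ge|V(H)|$, and otherwise there is no immersion. For Theorem \ref{main}, take the trivial group and $R_v=V(G)$. A trail with distinct ends contains a path with the same ends, and a closed trail of positive length at $v$ contains a cycle through $v$. So every copy contains an $H$-immersion.

For Corollary \ref{cor}, label each edge, in its own direction if it has one, by the generator $1$ of $\mathbb Z_m$ or $\mathbb Z_2$. For Statement 2, let $H$ be a loop. A closed trail whose length is not divisible by $m$ contains a cycle with the same property.
\end{proof}

Finally we show that the hypotheses are needed. The first construction is the usual surface obstruction, as in \cite{rs5,ckk2}.

\begin{proof}[Proof of Proposition \ref{sharp}]
Take the $n\times n$ grid on the torus, and replace each vertex by a clockwise 4-cycle through the midpoints of its four edges. The resulting Eulerian digraph $G_n$ has a connected, 4-regular, vertex-transitive underlying graph, so it is 4-edge-connected.

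In-edges and out-edges alternate around each vertex, so edge-disjoint paths never cross. Two edge-disjoint $H$-immersions would therefore give two disjoint drawings of $K_{3,3}$ on the torus. This is impossible, since genus is additive over components.

Now delete a fixed number of edges, and let $n$ be large. The 4-cycles of three nonconsecutive rows and three nonconsecutive columns remain intact. These rows and columns contain a subdivision of $K_{3,3}$. Each of its six branch positions corresponds to a 4-cycle with three contact vertices. If the corresponding vertex of $H$ has indegree one, place it at the first outgoing contact after the incoming one. If it has outdegree one, place it at the last incoming contact before the outgoing one. This extends to an $H$-immersion, which proves Statement 1.

For Statement 2, add vertices $s$ and $t$ to $G_n$. Add $c$ parallel edges from $s$ to each old vertex, from each old vertex to $t$, and from $t$ to $s$. The result is $c$-arc-strong. Since $H$ is strongly connected, an $H$-immersion that avoids the edges from $t$ to $s$ lies in $G_n$. So there are at most $c+1$ edge-disjoint $H$-immersions.

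For Statement 3, label the edges of $G_n$ by $1$, and join a new vertex to each old vertex by $c$ digons. Label the new edges one at a time, so that no nonempty product of labels of distinct new edges, or of their inverses, equals $1$. Each choice has to avoid only finitely many elements, so this is possible. Every trail of positive length with label $1$ then lies in $G_n$, and Statement 3 follows from the argument for Statement 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akkw} S. A. Amiri, K. Kawarabayashi, S. Kreutzer and P. Wollan, The Erd\H{o}s-P\'osa property for directed graphs, arXiv:1603.02504.

\bibitem{bgmmw} H. Barabash, J. Geelen, R. McCarty, C. McFarland and P. Wollan, Finding full immersions is fixed-parameter tractable in labeled tour graphs, arXiv:2611.06776.

\bibitem{ckk1} D. Cavallaro, K. Kawarabayashi and S. Kreutzer, Edge-disjoint paths in Eulerian digraphs, arXiv:2402.13716.

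\bibitem{ckk2} D. Cavallaro, K. Kawarabayashi and S. Kreutzer, Well-quasi-ordering Eulerian digraphs embeddable in surfaces by strong immersion, arXiv:2509.26260.

\bibitem{cdks} M. Chudnovsky, Z. Dvo\v{r}\'ak, T. Klimo\v{s}ov\'a and P. Seymour, Immersion in four-edge-connected graphs, J. Combin. Theory Ser. B 116 (2016).

\bibitem{cgggls} M. Chudnovsky, J. Geelen, B. Gerards, L. Goddyn, M. Lohman and P. Seymour, Packing non-zero $A$-paths in group-labelled graphs, Combinatorica 26 (2006).

\bibitem{ep} P. Erd\H{o}s and L. P\'osa, On independent circuits contained in a graph, Canad. J. Math. 17 (1965).

\bibitem{gss} E. Galby, R. Sharma and B. van der Steenhoven, A polynomial Erd\H{o}s-P\'osa bound for Eulerian digraphs, arXiv:2611.06250.

\bibitem{gg} J. Geelen and B. Gerards, Excluding a group-labelled graph, J. Combin. Theory Ser. B 99 (2009).

\bibitem{joh} T. Johnson, Eulerian Digraph Immersion, Ph.D. thesis, Princeton University, 2002.

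\bibitem{kak} N. Kakimura and K. Kawarabayashi, The Erd\H{o}s-P\'osa property for edge-disjoint immersions in 4-edge-connected graphs, J. Combin. Theory Ser. B 131 (2018).

\bibitem{kk} K. Kawarabayashi and Y. Kobayashi, Edge-disjoint odd cycles in 4-edge-connected graphs, J. Combin. Theory Ser. B 119 (2016).

\bibitem{kkkx} K. Kawarabayashi, S. Kreutzer, O. Kwon and Q. Xie, A half-integral Erd\H{o}s-P\'osa theorem for directed odd cycles, arXiv:2007.12257.

\bibitem{liu} C.-H. Liu, Packing and covering immersions in 4-edge-connected graphs, J. Combin. Theory Ser. B 151 (2021); arXiv:1505.00867.

\bibitem{marx} D. Marx, Parameterized graph separation problems, Theoret. Comput. Sci. 351 (2006).

\bibitem{mcc} R. McCarty, Decomposing a signed graph into rooted circuits, arXiv:2308.01456.

\bibitem{mmw} R. McCarty, C. McFarland and P. Wollan, The structure of group-labeled graphs forbidding an immersion, arXiv:2603.08820.

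\bibitem{pap} G. Pap, Packing non-returning $A$-paths, Combinatorica 27 (2007).

\bibitem{ray} J.-F. Raymond, Hitting minors, subdivisions, and immersions in tournaments, arXiv:1605.08366.

\bibitem{rrst} B. Reed, N. Robertson, P. Seymour and R. Thomas, Packing directed circuits, Combinatorica 16 (1996).

\bibitem{rs5} N. Robertson and P. D. Seymour, Graph minors. V. Excluding a planar graph, J. Combin. Theory Ser. B 41 (1986).

\bibitem{rs13} N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, J. Combin. Theory Ser. B 63 (1995).

\end{thebibliography}

\end{document}
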